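# Classical violation of the cosmic CHSH inequality on a masked sky: exact criterion and optimal bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Dale, Gandía, Morales-Lladosa and Lapiedra [arXiv:2502.13846] obtained values between 2.2 and 2.44 for a Clauser–Horne–Shimony–Holt (CHSH) combination of Cosmic Microwave Background (CMB) sign correlations. They read the excess over 2 as a failure of local realism. Their WMAP and Planck maps contain the dipole and are masked. Here we determine how this statistic behaves on classical skies. We prove that the bound 2 holds for all skies if and only if the sphere is weighted uniformly. For every mask that removes a positive fraction of the sky smaller than one half, a pure dipole already exceeds it. For a Galactic latitude cut we find the exact maximum over all skies at the standard CHSH angles. It is strictly below the general detection-efficiency bound and equals 2.86 for an 18% cut. Finally, a pure dipole in the observed direction, seen through latitude cuts of the quoted areas, is proved to give values between 2.14 and 2.38. The reported excess is therefore not evidence against local realism.

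## 1 Introduction

Whether the quantum origin of cosmic structure can be established by a Bell test [1, 2] is a long-standing question. Mechanisms that would imprint a violation during inflation have been proposed [3, 4]. The main obstacle is that the quantities available to a present-day observer commute [5, 6].

A direct test was formulated in Ref. [7]. One takes the sign of the temperature fluctuation in each direction, correlates the signs at four angular separations, and forms the CHSH combination. The COBE data gave no violation. In Ref. [8], WMAP and Planck data gave values up to 2.44, with errors of about 0.001. Two steps of that analysis matter here. The dipole, about thirty times larger than the primordial anisotropy, is restored before signs are taken. Then between 13.2% and 22.4% of the sky is discarded, and each correlation is averaged over the pairs that remain.

Discarding events is known to spoil Bell inequalities. Pearle [9] gave the first example. Garg and Mermin [10] and Larsson [11] obtained the bound $4/\eta-2$ for a conditional detection efficiency $\eta$. Berry *et al.* [12] characterised the harmless losses when the hidden-variable model is arbitrary. Closest to our setting is Thompson's "chaotic ball" [13], a pair of oppositely coloured hemispheres with an equatorial band removed. Thompson and Holstein [14] computed its correlation in closed form and showed that it exceeds the CHSH bound. Without losses, rotation averages of colourings of the sphere have been studied as the spherical grasshopper problem [15, 16].

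These works do not say which masks invalidate the cosmic inequality, or what the best replacement for it is. The cosmic problem is more rigid than a general model with losses, because all four correlations come from rotating one map and one mask. The present paper proves three results about it.

1. Every non-uniform weighting of the sky admits a classical violation. For masks removing less than half of the sky, a dipole suffices (Theorem 1).
2. For a latitude cut, the configuration of Refs. [13, 14] is optimal among all skies at the standard CHSH angles. This gives the sharp inequality in closed form (Theorem 2).
3. The value produced by a dipole is monotone in its tilt to the cut. At the observed tilt it reproduces more than half of each of three representative reported excesses, with no adjustable parameter (Theorem 3).

Section 2 defines the statistic and recalls the general bounds. Sections 3, 4 and 5 state and prove the three theorems, and Section 6 discusses the assumptions and conclusions. Appendix A contains the arithmetic for Theorem 3. No satellite maps are processed, and all our numbers are evaluations of explicit formulas.

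## 2 Cosmic CHSH inequalities on a masked sky

### 2.1 Skies, masks and expected values

Let $\sigma$ be the uniform probability measure on the unit sphere, and $dR$ the one on the rotation group. For unit vectors $x_0,y_0$ subtending an angle $\alpha$, write
$$\langle g(x,y)\rangle_\alpha=\int g(Rx_0,Ry_0)\,dR .$$
We use the following terms.

(i) A *sky* is a measurable function $F$ with values in $[-1,1]$. The "unmixed" method of Ref. [8] has $F=\operatorname{sign}\delta T$. The "mixed" method has $F=p_+-p_-$, the difference of the probabilities assigned to the two signs. The *dipole* with axis $n$ is $F_n(x)=\operatorname{sign}(n\cdot x)$.

(ii) A *weight* is a measurable function $w$ with values in $[0,1]$, not almost everywhere zero. A *mask* is a weight with values 0 and 1. It removes the fraction $m=1-\int w\,d\sigma$ of the sky. Functions that agree almost everywhere are identified.

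(iii) In the limit of small pixels and narrow angular bins, the correlation estimated in Ref. [8] is
$$E(\alpha)=\frac{\langle w(x)w(y)F(x)F(y)\rangle_\alpha}{W(\alpha)},\qquad W(\alpha)=\langle w(x)w(y)\rangle_\alpha. \tag{1}$$
Numerator and denominator are continuous in $\alpha$, because rotations act continuously on $L^2$. For a mask, $W\ge 1-2m$.

(iv) A *tetrad* $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ lists the angles of the pairs $ab$, $ab'$, $a'b$, $a'b'$ formed by four unit vectors. When all $W(\alpha_i)>0$, we set
$$C=E(\alpha_1)+E(\alpha_2)+E(\alpha_3)-E(\alpha_4). \tag{2}$$
The cosmic CHSH inequality is $|C|\le2$.

(v) A tetrad is *flat* if $\alpha_4=\alpha_1+\alpha_2+\alpha_3<\pi$. It is realised by placing $b',a,b,a'$ in this order on a great circle. Reversing $b$ and $b'$ gives its *mirror*, with angles $\pi-\alpha_i$. The *standard* tetrad is $(45^\circ,45^\circ,45^\circ,135^\circ)$.

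On the full sky a dipole has $E(\alpha)=1-2\alpha/\pi$, so $|C|=2$ on flat tetrads and their mirrors. Every optimal tetrad listed in Ref. [8] for the degraded maps is of one of these two kinds.

### 2.2 Bounds that hold for every sky

The following facts are known in substance. Inequality (3) is Larsson's overlap argument [11], and the rotation average appears in Refs. [7, 15].

For a rotation $R$, let $w_i(R)$ be the product of the weights at the two ends of the $i$-th rotated pair. Put $Q=\int\min_i w_i(R)\,dR$.

**Proposition.** *For every sky, weight and tetrad,*
$$|C|\le 4-\frac{2Q}{\max_i W(\alpha_i)}. \tag{3}$$
*In particular, $|C|\le 2$ for a constant weight, and $|C|\le 2/(1-2m)$ for a mask with $m<1/2$. If the sky is random and statistically isotropic, then for any fixed weight the ensemble mean of $C$ lies in $[-2,2]$.*

*Proof.* Let $f_i(R)$ be the product of the values of $F$ at the ends of the $i$-th pair, and let $s=(1,1,1,-1)$. The algebraic CHSH inequality gives $|\sum_i s_if_i|\le2$. Since each $1\mp s_if_i$ is non-negative,
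$$\sum_i w_i\,(1\mp s_if_i)\ge 2\min_i w_i. \tag{4}$$
Averaging over $R$ gives $\sum_iW(\alpha_i)[1\mp s_iE(\alpha_i)]\ge2Q$, and (3) follows.

For a constant weight, $Q=W$. For a mask, take the pair with the largest $W$. Each of the other two points is masked with probability $m$, so $Q\ge W-2m$. Together with $W\ge1-2m$, this gives the second bound.

In an isotropic ensemble, $F$ may be replaced by a uniformly rotated copy. The mean of the numerator in (1) is then $W(\alpha)$ times the mean full-sky correlation, to which the bound 2 applies. ∎

Nothing here refers to the origin of $F$. A complete map cannot exceed 2, whether the fluctuations were classical or quantum. The derivation in Refs. [7, 8] averages the four terms over the same rotations, whereas the masked estimator (1) averages them over four different sets.

## 3 Violation of the inequality under every non-uniform weight

### 3.1 Statement

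**Theorem 1.** *The cosmic CHSH inequality holds for all skies and tetrads if and only if $w$ is constant. More precisely, let $w$ be non-constant.*

*(a) Some sky has $C>2$ on some flat tetrad.*

*(b) If $W>0$ on $(0,\pi)$, the sky can be taken to be a dipole. This applies whenever $w>0$ on more than half of the sphere.*

*(c) If $w$ is a mask with $0<m<1/2$, the dipole and the tetrad can be chosen with all four angles larger than $6^\circ$.*

The restriction in (c) is the causal separation imposed in Ref. [8]. No regularity or symmetry of the mask is assumed.

### 3.2 Proof

Constant weights are covered by the Proposition. We prove (b) and (c) together, with $\alpha_0=0$ for (b) and $\alpha_0=6^\circ$ for (c). Suppose that every dipole has $C\le2$ on every flat tetrad whose angles exceed $\alpha_0$.

**Step 1: equality holds for every axis.** Let $\chi_n(x,y)$ equal 1 when $F_n(x)\ne F_n(y)$, and 0 otherwise. Put
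$$D_n(\alpha)=\frac{\langle w(x)w(y)\chi_n(x,y)\rangle_\alpha}{W(\alpha)} .$$
This function is continuous in $n$ and in $\alpha$, and the correlation of $F_n$ is $1-2D_n$. A uniformly chosen great circle separates two points at angle $\alpha$ with probability $\alpha/\pi$. Hence, for any weight,
$$\int D_n(\alpha)\,d\sigma(n)=\frac\alpha\pi. \tag{5}$$
On a flat tetrad, the mean of $C$ over $n$ is therefore exactly 2. Since $C$ is continuous in $n$ and never exceeds 2, it equals 2 for every $n$. That is,
$$D_n(\alpha_1)+D_n(\alpha_2)+D_n(\alpha_3)=D_n(\alpha_1+\alpha_2+\alpha_3) \tag{6}$$
whenever all $\alpha_i>\alpha_0$ and their sum is less than $\pi$.

**Step 2: the correlation is linear.** Take $\alpha_1,\alpha_2,\alpha_3\in(\alpha_0,\pi/3)$. Replacing $\alpha_1$ and $\alpha_2$ by their mean leaves the right side of (6) unchanged. So $D_n$ satisfies Jensen's equation on $(\alpha_0,\pi/3)$ and, being continuous, is affine there.

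Equation (6) also gives $D_n(3\alpha)=3D_n(\alpha)$. As $\alpha_0<\pi/9$, this forces the intercept to vanish. It then extends the formula $D_n(\alpha)=c(n)\alpha$ to all of $(\alpha_0,\pi)$.

Since $D_n\le1$, we have $c(n)\le1/\pi$. By (5), the continuous function $c$ has mean $1/\pi$. Therefore
$$D_n(\alpha)=\alpha/\pi\qquad\text{for all } n \text{ and all } \alpha_0<\alpha<\pi. \tag{7}$$

**Step 3: the product $w(x)w(-x)$ is constant.** Write a pair at angle $\pi-\varepsilon$ as $(x,-y)$, where $y$ is at angle $\varepsilon$ from $x$. The dipole takes equal values at $x$ and $-y$ exactly when it separates $x$ from $y$. By (7),
$$\langle w(x)w(-y)\chi_n(x,y)\rangle_\varepsilon=\frac\varepsilon\pi\,W(\pi-\varepsilon),$$
which does not depend on $n$. Integrate over $n$ against a spherical harmonic $Y$ of even degree $\ell\ge2$. This gives
$$\langle w(x)w(-y)\,I(x,y)\rangle_\varepsilon=0,\qquad I(x,y)=\frac1\varepsilon\int Y(n)\chi_n(x,y)\,d\sigma(n). \tag{8}$$

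Let $y=x\cos\varepsilon+e\sin\varepsilon$, with $e$ a unit vector orthogonal to $x$, and let $e'=x\times e$. The integral defining $I$ runs over two lunes of angle $\varepsilon$ with vertices $\pm e'$. As $\varepsilon\to0$, uniformly in $x$ and $e$,
$$I\longrightarrow\frac1{4\pi}\int_0^{2\pi}Y(e\cos\psi+e'\sin\psi)\,|\cos\psi|\,d\psi .$$
Averaging this limit over $e$ gives $1/\pi$ times the mean of $Y$ on the great circle orthogonal to $x$. By the Funk–Hecke formula [17], that mean is $P_\ell(0)Y(x)$, where $P_\ell$ is the Legendre polynomial.

Also $\langle|w(-y)-w(-x)|\rangle_\varepsilon\to0$, by continuity of rotations on $L^1$. Passing to the limit in (8) gives
$$P_\ell(0)\int w(x)w(-x)\,Y(x)\,d\sigma(x)=0 .$$
For even $\ell$ we have $P_\ell(0)\neq0$. The even function $w(x)w(-x)$ is thus orthogonal to all non-constant even harmonics, and so it is constant.

In case (c) this function takes only the values 0 and 1, and its mean is at least $1-2m>0$. It must equal 1, so $m=0$. This contradiction proves (c).

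**Step 4: the weight is even.** In case (b), Eq. (7) holds on all of $(0,\pi)$. Let $H(n)=\int wF_n\,d\sigma$. Then
$$H(n)^2=\frac12\int_0^\pi W(\alpha)\Big(1-\frac{2\alpha}\pi\Big)\sin\alpha\,d\alpha$$
is independent of $n$. But $H$ is odd and continuous, so it has a zero. Hence it vanishes identically.

By the Funk–Hecke formula, the map $w\mapsto H$ multiplies harmonics of odd degree $\ell$ by $\int_0^1P_\ell(z)\,dz=P_{\ell-1}(0)/(\ell+1)$, which is non-zero. So the odd part of $w$ vanishes. Step 3 now says that $w^2$ is constant, a contradiction. This proves (b).

**Step 5: weights for which $W$ has a zero.** To complete (a), suppose $W$ vanishes somewhere in $(0,\pi)$. Since $W(0)>0$, there is a first zero $\alpha_*$. Let $\Omega=\{w>0\}$.

No two Lebesgue density points $x,y$ of $\Omega$ subtend the angle $\alpha_*$. To see this, draw $R$ uniformly from the rotations through angles less than $r$. The point $Rx$ has a density of order at most $r^{-2}$, supported in the cap of radius $r$ about $x$. Hence $Rx\in\Omega$ with probability tending to 1 as $r\to0$. The same holds for $Ry$, which would give $W(\alpha_*)>0$.

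Let $\kappa>0$ be the minimum of $W$ on $[\alpha_*/4,\alpha_*/3]$. Choose a compact set $A$ of density points of $\Omega$ such that the integral of $w$ outside $A$ is below $\kappa/8$. Let $F$ equal 1 on $A$ and 0 elsewhere.

By compactness, no two points of $A$ subtend an angle close to $\alpha_*$. For $\alpha$ slightly below $\alpha_*$ we therefore have $E(\alpha)=0$, while $E(\alpha/3)\ge1-2(\kappa/8)/\kappa=3/4$. The tetrad $(\alpha/3,\alpha/3,\alpha/3,\alpha)$ gives $C\ge9/4$. ∎

## 4 The optimal inequality for a Galactic cut

### 4.1 Statement

Let $p$ be the Galactic pole. The *cut* of half-width $h$ is the mask that keeps the directions with $|p\cdot x|>m$, where $m=\sin h$. It removes the fraction $m$, and we assume $0<m<1/2$.

Let $\Lambda(\alpha)$ be the probability that two points at angle $\alpha$ both lie in the northern cap. It is the normalised area of overlap of two caps of radius $\pi/2-h$ whose centres are $\alpha$ apart. As in Eq. (4) of Ref. [14],
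$$\Lambda(\alpha)=\frac1\pi\left[\arccos\frac{\sin(\alpha/2)}{\cos h}-m\arccos\Big(\tan h\,\tan\frac\alpha2\Big)\right] \tag{9}$$
for $\alpha\le\pi-2h$, and $\Lambda=0$ for larger angles. Two points at angle $\alpha$ lie in opposite caps with probability $2\Lambda(\pi-\alpha)$. Hence
$$W(\alpha)=2\Lambda(\alpha)+2\Lambda(\pi-\alpha)=W(\pi-\alpha).$$

The *gaps* of a flat tetrad are $\gamma_i=\alpha_i$ for $i\le3$ and $\gamma_4=\pi-\alpha_4$. They add up to $\pi$.

**Theorem 2.** *For a cut, and for any flat tetrad or its mirror,*
$$4-4\sum_{i=1}^4\frac{\Lambda(\pi-\gamma_i)}{W(\gamma_i)}\;\le\;\sup_F|C|\;\le\;4-4\sum_{i=1}^4\frac{\Lambda(\pi-\gamma_i)}{\max_jW(\gamma_j)}. \tag{10}$$
*At the standard tetrad the two sides coincide. There every sky obeys*
$$|C|\le B(m)\equiv4\,\frac{\Lambda(\pi/4)-\Lambda(3\pi/4)}{\Lambda(\pi/4)+\Lambda(3\pi/4)}, \tag{11}$$
*and the polar dipole $F_p$ attains equality.*

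### 4.2 Proof

The cut is invariant under $x\mapsto-x$. Passing to the mirror therefore leaves $Q$ and the $W(\alpha_i)$ unchanged, and it reverses the sign of $C$ for a dipole. So it suffices to treat a flat tetrad.

The polar dipole has $E(\gamma)=1-4\Lambda(\pi-\gamma)/W(\gamma)$ and $E(\alpha_4)=-E(\gamma_4)$. Its value of $C$ is the left side of (10).

For the upper bound we compute $Q$. Rotate the four points, and identify antipodal points on their great circle. The result is a circle of length $\pi$, which the points divide into four arcs of lengths $\gamma_i$. For almost every rotation this circle crosses the Galactic equator at one point, lying inside exactly one of the arcs.

The masked part of the circle is connected and contains the crossing. Hence all four points survive if and only if the two ends of that one arc survive.

The crossing lies in arc $i$, with both ends surviving, exactly when two points at angle $\gamma_i$ fall in opposite caps. For $i=4$ these points are $a'$ and $-b'$. The four events are disjoint, so
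$$Q=2\sum_{i=1}^4\Lambda(\pi-\gamma_i).$$
Substitution in (3) gives the right side of (10). When all gaps equal $\pi/4$, both sides reduce to (11). ∎

### 4.3 Consequences

**(a) Comparison with the efficiency bound.** At the standard tetrad, the conditional detection efficiency is $\eta=W(\pi/4)/(1-m)$. For every cut,
$$B(m)<4/\eta-2 .$$
Indeed, since $2\Lambda(0)=1-m$, this inequality is equivalent to $3\Lambda(\pi/4)<2\Lambda(0)+\Lambda(3\pi/4)$. Differentiating (9) gives
$$\Lambda'(\alpha)=-\frac1{2\pi}\sqrt{1-\frac{m^2}{\cos^2(\alpha/2)}}\,.$$
So $\Lambda$ is convex on $[0,\pi]$ and strictly convex on $[0,\pi-2h]$, which proves the claim.

**(b) Size of the effect.** One has $B(0.18)=2.859$, above the quantum limit $2\sqrt2$. The algebraic maximum $B=4$ is reached when $h\ge22.5^\circ$.

**(c) Arbitrary masks.** Expanding (9) in $m$ gives
$$B(m)=\frac{2}{1-2m}-\frac{8+4\sqrt2}{\pi}\,m^2+O(m^3).$$
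Together with the Proposition, this shows that the supremum of $|C|$ over all skies, all tetrads and all masks removing a fraction $m$ is $2+4m+O(m^2)$.

**(d) Apodised cuts and chained inequalities.** Let $w$ be any non-decreasing function of $|p\cdot x|$. Let $N\ge4$ be even, with $W(\pi/N)>0$. Then the polar dipole maximises the chained expression [18]
$$\big|(N-1)E(\pi/N)-E(\pi-\pi/N)\big|$$
over all skies.

To see this, place $N$ points at spacing $\pi/N$ on a great circle and pair them cyclically, with $s_i=-1$ only for the closing pair. Inequality (4) holds for these $N$ pairs, and all of them have the same $W$. For $F_p$, with the upper sign, the only non-zero term of (4) is $2w_i$ for the pair whose gap contains the crossing. Its ends are the two points nearest the equator, so this $w_i$ is the smallest. Thus (4) is an equality for almost every rotation, and $F_p$ attains the resulting bound.

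## 5 The WMAP and Planck geometry

### 5.1 Statement

The observed dipole lies at Galactic latitude $48.25^\circ$ [8]. Its angle $\beta_*$ from the pole is about $41.75^\circ$, and we take $\cos\beta_*=0.7461$. Let $C_m(\beta)$ be the value of $C$ at the standard tetrad for the cut of fraction $m$ and a dipole at angle $\beta$ from $p$.

**Theorem 3.** *(a) The function $C_m(\beta)$ is non-increasing on $[0,\pi/2]$. It equals $B(m)$ at $\beta=0$, and its mean over all dipole axes is 2.*

*(b) At the observed tilt,*
$$2.14<C_{0.132}(\beta_*)<2.19,\qquad 2.22<C_{0.18}(\beta_*)<2.28,\qquad 2.30<C_{0.224}(\beta_*)<2.38 .$$

Throughout the proof $\alpha=\pi/4$. The cut is even and the dipole is odd, so $C_m=4E(\alpha)=4-8D_n(\alpha)$. The cut is also axisymmetric, so we may average over the longitude of $n$.

### 5.2 Proof of monotonicity

The value at $\beta=0$ comes from Theorem 2, and the mean comes from (5).

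To generate a pair, choose a great circle uniformly and then a uniform position on it. If the circle has inclination $\iota$, parametrise it by arc length $t$ so that $p\cdot x(t)=\sin\iota\,\sin t$. The mask along it is an even, $\pi$-periodic function $v(t)$, non-decreasing in $|\sin t|$.

The dipole changes sign at $t\equiv\theta$ or $t\equiv-\theta \pmod\pi$, for some $\theta\in[0,\pi/2]$. In either case, the probability that the pair survives and is separated is
$$g(\theta)=\frac1\pi\int_{\theta-\alpha}^{\theta}v(t)\,v(t+\alpha)\,dt .$$
Almost everywhere,
$$\pi g'(\theta)=v(\theta)\,[v(\theta+\alpha)-v(\theta-\alpha)]\ge0,$$
because $\sin^2(\theta+\alpha)-\sin^2(\theta-\alpha)=\sin2\theta\,\sin2\alpha\ge0$. So $g$ is non-decreasing.

Now fix the circle and $\theta_0\in(0,\pi/2)$, and let the longitude of $n$ be uniform. The event $\theta>\theta_0$ occurs when the dipole separates $x(\theta_0)$ from $x(\pi-\theta_0)$. These two points have a common latitude $\lambda\ge0$ and some longitude difference $\varphi\in[0,\pi]$.

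For each of them, the longitudes of $n$ giving $n\cdot x<0$ form an arc of length
$$L=2\arccos\big(\min\{1,\tan\lambda\cot\beta\}\big)\le\pi .$$
The two arcs are shifted by $\varphi$. The event therefore has probability $\min\{\varphi,L\}/\pi$, which is non-decreasing in $\beta$.

Thus $\theta$ increases stochastically with $\beta$, and the mean of $g(\theta)$ is non-decreasing. Average over circles and divide by $W$, which does not depend on $\beta$. It follows that $D_n$ is non-decreasing in $\beta$, which proves (a). ∎

### 5.3 Evaluating the quantities $C_m(\beta_*)$

Let $u=1-w$ be the indicator of the removed band, and let $U=\langle u(x)u(y)\rangle_\alpha=W-1+2m$.

The mean of $F_n(x)F_n(y)$ over the points $y$ at $45^\circ$ from $x$ is $k(|n\cdot x|)$, where
$$k(z)=\frac2\pi\arcsin\frac z{\sqrt{1-z^2}}\quad\text{for } z\le\frac1{\sqrt2},\qquad k(z)=1\quad\text{otherwise}.$$
Its full-sky average is $1/2$. Substituting $w=1-u$ in (1) gives the exact identity
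$$C_m-2=\frac{8X+4Z}{W}, \tag{12}$$
where
$$X=\int u(x)\Big[\frac12-k(|n\cdot x|)\Big]d\sigma,\qquad Z=\Big\langle u(x)u(y)\Big[F_n(x)F_n(y)-\frac12\Big]\Big\rangle_\alpha .$$

**The term $Z$.** Consider a pair in the band, with latitudes $\lambda_1,\lambda_2$ and longitude difference $\varphi\in[0,\pi]$. Spherical trigonometry gives
$$\sin^2\frac\alpha2=\sin^2\frac{\lambda_1-\lambda_2}2+\cos\lambda_1\cos\lambda_2\sin^2\frac\varphi2,$$
$$\cos^2\frac\alpha2=\sin^2\frac{\lambda_1+\lambda_2}2+\cos\lambda_1\cos\lambda_2\cos^2\frac\varphi2 .$$
Hence $\varphi_-\le\varphi\le\varphi_+$, with
$$\varphi_-=2\arccos\frac{\cos(\pi/8)}{\cos h},\qquad \varphi_+=2\arcsin\frac{\sin(\pi/8)}{\cos h}.$$

For the $j$-th point, the longitudes of $n$ giving a positive sign form an arc centred on the longitude of that point. Its half-length is $\pi/2+\delta_j$, where $\sin\delta_j=\tan\lambda_j\cot\beta_*$.

For $m\le0.224$ we have $|\delta_j|<0.27$ and $0.64<\varphi<0.81$. So $|\delta_1-\delta_2|<\varphi<\pi-|\delta_1+\delta_2|$. The symmetric difference of the two arcs then consists of two intervals, of lengths $\varphi\pm(\delta_1-\delta_2)$.

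The longitude average of $F_n(x)F_n(y)$ is therefore $1-2\varphi/\pi$, and
$$\frac{8U}\pi\Big(\frac\pi4-\varphi_+\Big)\le4Z\le\frac{8U}\pi\Big(\frac\pi4-\varphi_-\Big). \tag{13}$$

**The term $X$.** Both $u$ and $k$ are even axisymmetric functions, about $p$ and $n$ respectively. The addition theorem gives
$$X=-\sum_{\ell=2,4,\dots}u_\ell\,k_\ell\,P_\ell(\cos\beta_*), \tag{14}$$
where
$$u_\ell=(2\ell+1)\int_0^mP_\ell\,dz=P_{\ell+1}(m)-P_{\ell-1}(m),\qquad k_\ell=\int_0^1kP_\ell\,dz .$$
Appendix A evaluates the terms with $\ell\le10$ and bounds the remainder. Inserting the result and (13) into (12) proves (b). ∎

### 5.4 Comparison with the reported values

Table 1 compares these results with three values from Ref. [8], obtained there from neighbour-averaged maps at the tetrad $(133^\circ,135^\circ,137^\circ,45^\circ)$. That tetrad differs from the mirror of the standard one by $2^\circ$, a single bin, in two of its angles.

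**Table 1.** Reported values, and classical values for latitude cuts with the masked fractions quoted in Ref. [8].

| Data set | $m$ | Reported | Pure dipole at $\beta_*$ | Optimum $B(m)$ | $4/\eta-2$ |
|---|---|---|---|---|---|
| Planck COMMANDER | 0.132 | 2.196 | 2.14–2.19 | 2.600 | 2.618 |
| WMAP Q band | 0.180 | 2.425 | 2.22–2.28 | 2.859 | 2.897 |
| Planck NILC | 0.224 | 2.438 | 2.30–2.38 | 3.116 | 3.183 |

We draw three conclusions from the table.

(a) Each reported value is well below the classical optimum for a cut of the same area.

(b) A sky with no primordial anisotropy gives more than half of each reported excess. It also reproduces their ordering by masked fraction.

(c) By Theorem 3(a), every dipole within $\beta_*$ of either pole gives at least $C_m(\beta_*)$. These axes make up the fraction $1-\cos\beta_*>1/4$ of all orientations. An excess of this size is thus a common outcome for a randomly oriented dipole. The quoted error of 0.001 measures the sampling of pairs from one fixed map and does not include this scatter.

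## 6 Discussion of the assumptions and conclusions

The cosmic CHSH inequality is valid for all skies under uniform weighting, and under no other weighting. It remains true in the mean for isotropic ensembles, but an individual masked sky can exceed it. For a latitude cut at the standard angles, the best constant is $B(m)$.

The corrected inequality cannot be turned into a test of local realism either. Any map, with its weight, is its own local model. Take the rotation $R$ as the hidden variable, $F(Rx)$ as the mean outcome for the setting $x$, and $w(Rx)$ as the probability of detection. This model reproduces (1) at every angle. The excess reported in Ref. [8] is therefore not evidence against local realism, whatever the shape of the masks. This leaves open whether the primordial fluctuations have a quantum origin.

Our results have three limitations.

(i) We work in the continuum limit, neglecting pixel size and bin width.

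(ii) The optimum is exact for latitude cuts with equal gaps. For other flat tetrads we have the two-sided estimate (10). The worst case over all masks is determined only to first order in $m$.

(iii) Theorem 3 treats a pure dipole and an ideal band, and does not reproduce the reported values exactly. Equation (12) suggests a source for the remainder. Removing a direction raises $X$ most when it lies near the dipole's equator, where $k$ vanishes. Real masks are widest towards the Galactic centre, which is about $4^\circ$ from that equator. We have not proved that this accounts for the difference.

The last point can be checked with the pipeline of Ref. [8], by replacing the temperature map with the dipole alone and keeping the masks. The Proposition also makes a definite prediction: if the masks are dropped, $|C|$ cannot exceed 2 on any map, apart from discretisation and sampling error.

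## Appendix A. Legendre sums and error bounds

On $[0,1/\sqrt2)$ one has $k'(z)=(2/\pi)(1-z^2)^{-1}(1-2z^2)^{-1/2}$. Use Legendre's equation, integrate by parts, and put $z=\sin\psi/\sqrt2$. For even $\ell\ge2$ this gives
$$k_\ell=\frac{\sqrt2}{\pi\,\ell(\ell+1)}\int_0^{\pi/2}P_\ell'\Big(\frac{\sin\psi}{\sqrt2}\Big)d\psi .$$

**Table 2.** Ingredients of the first five terms of (14).

| $\ell$ | $\pi k_\ell$ | $P_\ell(\cos\beta_*)$ | $u_\ell$, $m=0.132$ | $u_\ell$, $m=0.18$ | $u_\ell$, $m=0.224$ |
|---|---|---|---|---|---|
| 2 | $1/2$ | 0.33500 | −0.32425 | −0.43542 | −0.53190 |
| 4 | $-1/12$ | −0.35679 | 0.41994 | 0.54338 | 0.63400 |
| 6 | $-3/80$ | −0.26964 | −0.47288 | −0.57491 | −0.61849 |
| 8 | $19/3360$ | 0.21028 | 0.49252 | 0.54481 | 0.51180 |
| 10 | $1957/80640$ | 0.25396 | −0.48328 | −0.46450 | −0.34210 |

To bound the remainder we need the norm of $k$. With $k=2t/\pi$ one has $z=\sin t/\sqrt{1+\sin^2t}$. Two integrations by parts then give
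$$\int_0^1k^2dz=1-\frac8{\pi^2}\int_0^{\pi/2}\arcsin\frac{\cos t}{\sqrt2}\,dt=1-\frac8{\pi^2}\sum_{j\ge0}\frac{2^{-j-1/2}}{(2j+1)^2}\approx0.387129 .$$
All sums over $\ell$ below run over even values. By Parseval's identity, with $k_0=1/2$,
$$\sum_{\ell\ge12}(2\ell+1)k_\ell^2=\int_0^1k^2dz-\frac14-\sum_{\ell=2}^{10}(2\ell+1)k_\ell^2<0.0314^2,$$
$$\rho^2\equiv\sum_{\ell\ge12}\frac{u_\ell^2}{2\ell+1}=m(1-m)-\sum_{\ell=2}^{10}\frac{u_\ell^2}{2\ell+1}.$$

Bernstein's inequality [19] states that $|P_\ell(\cos\beta)|<\sqrt{2/(\pi\ell\sin\beta)}$. At $\beta_*$ the right side is below 0.283 for $\ell\ge12$. By the Cauchy–Schwarz inequality, the remainder of (14) is at most $0.283\times0.0314\,\rho$ in absolute value. Table 3 assembles the bounds.

**Table 3.** Evaluation of (12). Intervals are rounded outwards.

| $m$ | 0.132 | 0.18 | 0.224 |
|---|---|---|---|
| $W(\pi/4)$ | 0.75188 | 0.66984 | 0.59885 |
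| Sum (14) up to $\ell=10$ | 0.01560 | 0.02063 | 0.02483 |
| Upper bound on $\rho$ | 0.178 | 0.155 | 0.150 |
| Bound on the remainder | 0.0016 | 0.0014 | 0.0014 |
| $\varphi_-$ | 0.7416 | 0.7009 | 0.6480 |
| $\varphi_+$ | 0.7927 | 0.7992 | 0.8070 |
| $4Z/W$ | [−0.0004, 0.0024] | [−0.0016, 0.0096] | [−0.0044, 0.0274] |
| $C_m(\beta_*)$ | [2.148, 2.186] | [2.227, 2.273] | [2.308, 2.378] |

## References

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[3] J. Maldacena, Fortsch. Phys. **64**, 10 (2016).

[4] P. Tejerina-Pérez, D. Bertacca, R. Jimenez and L. Sarieddine, *A Bell Experiment in an Entangled Universe*, arXiv:2603.25879.

[5] J. Martin and V. Vennin, *Obstructions to Bell CMB Experiments*, arXiv:1706.05001.

[6] D. Green, K. Gupta and Q. Zhang, *For Whom Does Bell Hold?*, arXiv:2609.10535.

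[7] R. Dale, R. Lapiedra and J. A. Morales-Lladosa, Phys. Rev. D **107**, 023506 (2023).

[8] R. Dale, J. M. Gandía, J. A. Morales-Lladosa and R. Lapiedra, *Violation of Bell inequalities from Cosmic Microwave Background data*, arXiv:2502.13846.

[9] P. M. Pearle, Phys. Rev. D **2**, 1418 (1970).

[10] A. Garg and N. D. Mermin, Phys. Rev. D **35**, 3831 (1987).

[11] J.-Å. Larsson, Phys. Rev. A **57**, 3304 (1998).

[12] D. W. Berry, H. Jeong, M. Stobińska and T. C. Ralph, arXiv:0712.2490.

[13] C. H. Thompson, *The Chaotic Ball: An Intuitive Analogy for EPR Experiments*, arXiv:quant-ph/9611037.

[14] C. H. Thompson and H. Holstein, *The "Chaotic Ball" model, local realism and the Bell test loopholes*, arXiv:quant-ph/0210150.

[15] A. Kent and D. Pitalúa-García, *Bloch sphere colourings and Bell inequalities*, arXiv:1307.6839.

[16] D. Llamas, D. Chistikov, A. Kent, M. Paterson and O. Goulko, *The Grasshopper Problem on the Sphere*, arXiv:2603.08579.

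[17] H. Groemer, *Geometric Applications of Fourier Series and Spherical Harmonics* (Cambridge University Press, 1996), Chapter 3.

[18] S. L. Braunstein and C. M. Caves, Ann. Phys. **202**, 22 (1990).

[19] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Theorem 7.3.3.
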